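\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{algorithmic}
\usepackage{algorithm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}
\newcommand{\pich}{\pi_{\mathrm{ch}}}

\begin{document}
\title{Nonrepetitive list colorings of sparse graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A vertex coloring of a graph is \emph{nonrepetitive} if no path carries the same sequence of colors on its two halves. In a graph of maximum degree $\Delta$ such a coloring can be chosen from arbitrary lists of size $(1+o(1))\Delta^2$. Wood asked whether the exponent $2$ can be lowered for graphs of bounded treewidth. We prove that lists of size $(1+o(1))\lambda\Delta$ suffice in every graph, where $\lambda$ is the largest adjacency eigenvalue. This gives $O(\Delta^{3/2})$ for planar graphs and for every class of bounded degeneracy. For bounded treewidth we obtain $\Delta^{1+o(1)}$. For trees, where the previous upper bound was $O(\Delta^{1+\varepsilon})$, we show that the correct order is $\log\Delta/\log\log\Delta$. One lemma for trees uses the counting of logs of an erasing algorithm, as in \cite{GKM}, \cite{GKW}.
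\end{abstract}

\keywords{nonrepetitive coloring, list coloring, entropy compression, treewidth, hat guessing.}
\maketitle

\section{Introduction}

A \emph{repetition} is a nonempty word of the form $XX$, such as $abcabc$. A vertex coloring of a graph is \emph{nonrepetitive} if the colors read along a path never form a repetition. The \emph{Thue choice number} $\pich(G)$ is the least $\ell$ such that, whenever each vertex $v$ is given a list $L(v)$ of $\ell$ colors, a nonrepetitive coloring can be chosen from the lists.

The subject goes back to Thue \cite{Thue}, who showed that three colors suffice for every path when there are no lists. Alon, Grytczuk, Ha\l uszczak and Riordan \cite{AGHR} used the Local Lemma to bound the number of colors by $O(\Delta^2)$ for graphs of maximum degree $\Delta$, and their proof works for lists. Dujmovi\'c, Joret, Kozik and Wood \cite{DJKW} sharpened this to $\pich(G)\leqslant(1+o(1))\Delta^2$ (see also \cite{Rosenfeld}).

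Without lists, a constant number of colors is enough for graphs of bounded treewidth \cite{KP} and for planar graphs \cite{DEJWW}. With lists this fails. Fiorenzi, Ochem, Ossona de Mendez and Zhu \cite{FOOZ} proved that $\pich$ is unbounded on trees, by a construction that yields $\Omega(\log\Delta/\log\log\Delta)$. It is also unbounded on graphs of pathwidth two \cite{GJKM}. In the other direction, Kozik and Micek \cite{KM} proved that trees satisfy $\pich=O(\Delta^{1+\varepsilon})$ for every $\varepsilon>0$. Wood \cite[Open Problem 4.22]{Wood} asked the following, noting that it was open even for treewidth two.

\begin{problem}\label{prob}
Is there a fixed $\varepsilon>0$ such that graphs of bounded treewidth and maximum degree $\Delta$ satisfy $\pich=O(\Delta^{2-\varepsilon})$?
\end{problem}

We answer this affirmatively. Theorem \ref{thm:spectral} gives $\pich(G)\leqslant(1+o(1))\lambda\Delta$ for every graph with largest adjacency eigenvalue $\lambda$. Hence $\varepsilon=1/2$ works in every class of bounded degeneracy, including planar graphs and all proper minor-closed classes. Theorem \ref{thm:tw} shows that every $\varepsilon<1$ works for bounded treewidth. Theorem \ref{thm:trees} closes the exponential gap for trees, where the order of growth is $\log\Delta/\log\log\Delta$.

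In Lemma \ref{lem:vert} we apply the argument that Grytczuk, Kozik and Witkowski \cite{GKW} used for arithmetic progressions, which descends from \cite{GKM} and \cite{MT}. One chooses symbols outside a small banned set, erases each repeated block, and shows that there are fewer logs of the erasures than sequences of choices. In Section \ref{sec:alg} we use a weighted count of sequences of paths, which resemble such logs, as a potential, which lets us charge a repetition to a well-chosen half of its vertices. In Section \ref{sec:tw} whole subtrees of a decomposition are erased and recolored. In Section \ref{sec:trees} we run the erasing argument itself, with bans taken from a hat guessing game. All graphs are finite, and $\log$ is the natural logarithm.

\section{The algorithm}\label{sec:alg}

Let $G$ have maximum degree $\Delta\geqslant2$ and largest adjacency eigenvalue $\lambda$. The Perron vectors of its components give positive numbers $x_v$ with $\sum_{u\sim v}x_u\leqslant\lambda x_v$. Order the vertices so that $x_v$ is nonincreasing. The sum of $x_u$ over the ends $u$ of all walks of length $h$ from $v$ is at most $\lambda^hx_v$. Therefore at most $\lambda^h$ of these walks end at a vertex preceding $v$.

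Let $\mathcal P$ be the set of paths with a positive even number of vertices, each identified with its reverse. In $P=v_1\ldots v_{2h}$ the vertices $v_i$ and $v_{h+i}$ are \emph{partners}. Let $R(P)$ consist of the later vertex of each pair of partners, so $|R(P)|=h$. For every vertex $v$,
\begin{equation}\label{eq:count}
|\{P\in\mathcal P: v\in R(P),\ |R(P)|=h\}|\leqslant h\lambda^h\Delta^{h-1}.
\end{equation}
Indeed, direct $P$ so that $v=v_i$ with $i\leqslant h$. There are $h$ choices of $i$, at most $\lambda^h$ choices of $v_i\ldots v_{h+i}$, and at most $\Delta$ choices for each of the other $h-1$ vertices.

A \emph{log} is a finite sequence of members of $\mathcal P$, considered up to swaps of consecutive terms $P,P'$ with $R(P)\cap R(P')=\emptyset$. One may think of a term $P$ as recording the erasure of $R(P)$. The terms of a log are partially ordered by the transitive closure of the relation ``$P$ stands before $P'$ and $R(P)\cap R(P')\neq\emptyset$''. The sequences representing the log are exactly the linear extensions of this order (see \cite{CF}).

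Given nonnegative weights $w(P)$, the weight of a log is the product of the weights of its terms. Let $W(w)\in[1,\infty]$ be the total weight of all logs. Kolipaka and Szegedy \cite{KS} related the convergence of such sums to Shearer's form of the Local Lemma. Harvey, Srivastava and Vondr\'ak \cite{HSV} used the reciprocal of such a sum, the independence polynomial, to fix variables one at a time. Our additional observation is that only the vertices of $R(P)$ need to create dependencies, although the event that $P$ is repetitive involves all of $P$.

\begin{algorithm}
\caption{Choosing a nonrepetitive coloring from lists of size $\ell$.}
\begin{algorithmic}[1]
\STATE $w(P)\gets\ell^{-|R(P)|}$ for all $P\in\mathcal P$
\FOR{each vertex $v$, in the fixed order}
\STATE for each $c\in L(v)$ form $w_c$ from $w$ as follows: whenever $v\in R(P)$, multiply $w(P)$ by $\ell$ if the partner of $v$ in $P$ has color $c$, and by $0$ otherwise
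\STATE choose $c\in L(v)$ with $W(w_c)<\infty$
\STATE color $v$ with $c$ and set $w\gets w_c$
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:spectral}
Every graph $G$ with maximum degree $\Delta\geqslant2$ and largest adjacency eigenvalue $\lambda$ satisfies
\[
\pich(G)\leqslant\left\lceil\bigl(1+(2/\Delta)^{1/3}\bigr)^2\lambda\Delta\right\rceil .
\]
\end{theorem}

\begin{proof}
Put $\varepsilon=(2/\Delta)^{1/3}$, $\beta=1+\varepsilon\leqslant2$ and $\ell=\lceil\beta^2\lambda\Delta\rceil$. We show that line (4) can always be executed.

\begin{claim}
The initial weights satisfy $W(w)<\infty$.
\end{claim}

\begin{proof}
By \eqref{eq:count}, every vertex $v$ satisfies
\[
\sum_{P:\,v\in R(P)}w(P)\beta^{|R(P)|}\leqslant\frac1\Delta\sum_{h\geqslant1}h\beta^{-h}=\frac{\beta}{\Delta\varepsilon^2}\leqslant\varepsilon .
\]
For $S\subseteq V(G)$, let $W_N(S)$ be the total weight of the logs with at most $N$ terms in which $R(P)$ meets $S$ for every maximal term $P$. We prove $W_N(S)\leqslant\beta^{|S|}$ by induction on $N$ and then on $|S|$. If $N=0$ or $S=\emptyset$, only the empty log is counted.

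Otherwise fix $v\in S$. A log with no maximal term $P$ such that $v\in R(P)$ is counted by $W_N(S\setminus\{v\})$. If there is such a term, deleting it leaves a log counted by $W_{N-1}(S\cup R(P))$. Since $|S\cup R(P)|\leqslant|S|-1+|R(P)|$, we get
\[
W_N(S)\leqslant\beta^{|S|-1}\Bigl(1+\sum_{P:\,v\in R(P)}w(P)\beta^{|R(P)|}\Bigr)\leqslant\beta^{|S|}.
\]
Now take $S=V(G)$ and let $N\to\infty$.
\end{proof}

\begin{claim}
If $W(w)<\infty$ when $v$ is reached, then $W(w_c)<\infty$ for some $c\in L(v)$.
\end{claim}

\begin{proof}
Let $K=\{P:v\in R(P)\}$. Call a log \emph{prime} if it has a greatest term, this term belongs to $K$, and no other term does. In any log the terms from $K$ form a chain $p_1<\dots<p_s$. Let $\rho_i$ consist of the terms that are $\leqslant p_i$ but not $\leqslant p_{i-1}$, and let $\rho$ consist of the terms left over. The log equals $\rho_1\cdots\rho_s\rho$, each $\rho_i$ is prime, and $\rho$ has no term from $K$. Conversely, this procedure applied to any product of that form recovers its factors. Hence
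\[
W(w)=A\sum_{s\geqslant0}\Bigl(\sum_{P\in K}a_Pw(P)\Bigr)^s.
\]
Here $A$ is the total weight of the logs $\rho$ with no term from $K$, and $a_P$ is the total weight of those for which $\rho P$ is prime. These numbers are at most $W(w)$, so they are finite, and they do not depend on the weights in $K$.

It follows that $\sum_{P\in K}a_Pw(P)<1$. For each $P\in K$ the average of $w_c(P)$ over $c\in L(v)$ is at most $w(P)$. So some $c$ satisfies $\sum_{P\in K}a_Pw_c(P)<1$, and then $W(w_c)<\infty$.
\end{proof}

Thus the algorithm colors every vertex and ends with $W(w)<\infty$. A repetitively colored path $P$ would have final weight $1$, and the logs $P,PP,PPP,\ldots$ would make $W(w)$ infinite.
\end{proof}

\begin{corollary}\label{cor}
If $G$ has an orientation with all outdegrees at most $k$, then $\pich(G)\leqslant(2+o(1))\sqrt k\,\Delta^{3/2}$.
\end{corollary}

\begin{proof}
We use the known bound $\lambda\leqslant2\sqrt{k\Delta}$ (see \cite{Hayes}). It follows by summing $2y_uy_v\leqslant\sqrt{\Delta/k}\,y_u^2+\sqrt{k/\Delta}\,y_v^2$ over all arcs $uv$, for a unit vector $y$.
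\end{proof}

Every $k$-degenerate graph, and so every graph of treewidth at most $k$, has such an orientation. This settles Problem \ref{prob}.

\section{Graphs of bounded treewidth}\label{sec:tw}

For bounded treewidth we can charge each path to just one of its ends. We use the following variant of a tree-partition.

\begin{lemma}\label{lem:dec}
Let $G$ be connected, with treewidth at most $k$ and maximum degree at most $\Delta$. Let $b,m$ be positive integers, put $B=mb(k+1)$, and suppose $b^m>B\Delta$. Then $V(G)$ can be partitioned into parts $X_t$ of size at most $B$, indexed by the nodes of a rooted tree, so that every node has at most $B\Delta$ children, and every edge lies within a part or joins a part to the part of a descendant at most $m$ levels below it.
\end{lemma}

\begin{proof}
Recall a standard separator fact. If the vertices of a graph of treewidth at most $k$ have nonnegative weights with sum $\mu$, then deleting at most $(b-1)(k+1)$ suitable vertices leaves components of weight at most $\mu/b$. To find them, root a tree decomposition and take a deepest bag such that the remaining vertices at or below it weigh more than $\mu/b$. Add the bag to the separator, discard those vertices, and repeat.

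We construct the tree from the top. Each node $t$ receives a connected set $V_t$, and the root receives $V(G)$. For each of the $m$ nearest proper ancestors $a$ of $t$ (as far as they exist), apply the fact to $G[V_t]$, weighting a vertex by its number of neighbors in $X_a$. Let $X_t$ be the union of these separators and one arbitrary vertex of $V_t$, so $|X_t|\leqslant B$. The children of $t$ receive the components of $G[V_t]-X_t$, of which there are at most $B\Delta$.

If $t$ lies $j\leqslant m+1$ levels below $a$, then at most $B\Delta/b^{j-1}$ edges join $X_a$ to $V_t$. For $j=m+1$ there are none.
\end{proof}

\begin{theorem}\label{thm:tw}
There is an absolute constant $C$ such that, for all sufficiently large $\Delta$ and all $1\leqslant k\leqslant\Delta$, every graph $G$ of treewidth at most $k$ and maximum degree at most $\Delta$ satisfies
\[
\pich(G)\leqslant k^3\Delta\exp\bigl(C\sqrt{\log\Delta\log\log\Delta}\,\bigr).
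\]
\end{theorem}

\begin{proof}
We may assume that $G$ is connected. Apply Lemma \ref{lem:dec} with $m=\lceil\sqrt{\log\Delta/\log\log\Delta}\rceil$ and $b=\lceil\Delta^{3/m}\rceil$. Set
\[
J=\lceil\log_2(4B\Delta+4)\rceil,\qquad\Lambda=12(m+1)^2B,\qquad\ell=17k\Delta J^{2m}\Lambda^2 .
\]
Then $\ell$ is within the stated bound. Fix lists of size $\ell$.

Give every node one extra child, a leaf with an empty part. Let $V_t$ be the union of the parts at or below $t$, and let $S_t$ be the union of the parts of the $m$ nearest proper ancestors of $t$. Every edge leaving $V_t$ ends in $S_t$. Write $d(t)$ for the depth of $t$, and put $d(v)=d(t)$ for $v\in X_t$.

Orient $G$ with outdegrees at most $k$. For each arc $uv$ put $p(u,v)=1/(2k)$ and $p(v,u)=1/(2\Delta)$. Since $\sum_vp(u,v)\leqslant1$, these are the transition probabilities of a random walk that may stop. Every path on $2h$ vertices has a direction in which
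\begin{equation}\label{eq:dir}
\prod_{i=1}^{2h-1}p(v_i,v_{i+1})\geqslant(4k\Delta)^{-h}.
\end{equation}

Each node will have $J$ \emph{attempts}, and a new attempt recolors all of $V_t$. We draw all colors in advance. For $v\in X_t$ and each assignment $\omega$ of attempts to $t$ and its ancestors, let $c(v,\omega)$ be a uniformly random element of $L(v)$, all independently.

A \emph{tail} $\tau$ consists of integers $h,j$ with $1\leqslant j\leqslant2h\leqslant|V(G)|$, a path $v_j\ldots v_{2h}$, and an assignment of attempts to all nodes $t$ for which $V_t$ meets the path. The assignment determines a color for each $v_i$. Extending a path by one edge adds at most $m$ such nodes, so there are at most $J^m$ ways to extend the assignment. For a node $t$ define
\[
w_t(\tau)=\Bigl(\frac\ell4\Bigr)^{h}\Lambda^{-o}\prod_{i=j}^{2h-1}\frac{p(v_i,v_{i+1})}{J^m}\prod_{i=1}^h\chi_i ,
\]
where $o$ is the number of vertices of $\tau$ outside $V_t$. If $i\geqslant j$ and both $v_i$ and $v_{h+i}$ lie outside $V_t$, then $\chi_i$ is the indicator that their colors are equal. In all other cases $\chi_i=1/\ell$.

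A \emph{state} is a pair $(t,\omega)$, where $\omega$ assigns attempts to the proper ancestors of $t$. A tail \emph{agrees} with $\omega$ if the two assignments coincide wherever both are defined. The state is \emph{light} if, for every $s\in S_t$, the tails that start at $s$ and agree with $\omega$ have total $w_t$-weight at most $d(t)-d(s)$. This threshold is at most $m$. Lightness depends only on colors drawn for vertices outside $V_t$.

\begin{claim}\label{cl:light}
Condition on all colors drawn outside $V_t$, and suppose that $(t,\omega)$ is light. Fix an attempt $a$ for $t$. With probability at least $3/4$, the states $(t',\omega a)$ are light for all children $t'$ of $t$.
\end{claim}

\begin{proof}
Let $\mathcal A$ be the set of tails that start in $S_t\cup X_t$ and agree with $\omega a$. Those starting at a given $s\in S_t$ have total $w_t$-weight at most $m$.

Consider those starting at a given $s\in X_t$. The ones contained in $V_t$ contribute at most $\sum_h2h4^{-h}<1$. Cut each of the others at its first vertex $s'\notin V_t$. Its weight is the weight of the remaining tail, which starts at $s'\in S_t$, times the product of the factors $p/J^m$ along the initial segment. The powers of $J^m$ pay for the assignments on that segment. The products of the $p$'s sum to at most $1$, being the probabilities of the different ways in which the random walk first leaves $V_t$. So these tails contribute at most $m$. As $|S_t\cup X_t|\leqslant(m+1)B$, we obtain
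\[
\sum_{\tau\in\mathcal A}w_t(\tau)\leqslant(m+1)^2B=\Lambda/12 .
\]

Suppose $\tau$ has $f$ vertices in $V_t\setminus V_{t'}$. Its pairs of partners are disjoint, and a pair containing a vertex of $V_t$ has equal colors with probability at most $1/\ell$. Hence $\mathbb E\,w_{t'}(\tau)\leqslant\Lambda^{-f}w_t(\tau)$. If $f=0$, then $w_{t'}(\tau)=w_t(\tau)$.

Let $w^*(\tau)$ be the maximum of $w_{t'}(\tau)$ over the children with $f\geqslant1$, or $0$ if there are none. Suppose $\tau$ meets exactly $e$ of the sets $V_{t'}$. Then $f\geqslant e-1$ for every child, and all children whose sets are missed by $\tau$ give the same value. Therefore
\[
\mathbb E\,w^*(\tau)\leqslant(e+1)\Lambda^{-\max(1,e-1)}w_t(\tau)\leqslant3w_t(\tau)/\Lambda .
\]
By Markov's inequality, $\sum_{\tau\in\mathcal A}w^*(\tau)\leqslant1$ with probability at least $3/4$.

Assume this holds, and take a child $t'$ and $s\in S_{t'}\subseteq S_t\cup X_t$. The tails from $s$ with $f\geqslant1$ have total $w_{t'}$-weight at most $1$. Those with $f=0$ have total weight at most $d(t)-d(s)$, by lightness if $s\in S_t$, and because there are none if $s\in X_t$. So $(t',\omega a)$ is light.
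\end{proof}

Working from the leaves upward, call $(t,\omega)$ \emph{good} if it is light and, for some attempt $a$, all the child states $(t',\omega a)$ are good. We show by induction that, conditionally on the colors drawn outside $V_t$, a light state fails to be good with probability at most $2^{-J}$.

A light state at a leaf is good. At any other node, Claim \ref{cl:light} and the induction hypothesis show that a fixed attempt fails with probability at most $1/4+(B\Delta+1)2^{-J}\leqslant1/2$. Among the colors drawn inside $V_t$, its failure depends only on those whose assignment extends $\omega a$. So the $J$ attempts fail independently, which completes the induction.

The root state is vacuously light, so it is good for some outcome. Going down the tree, select an attempt at every node so that all the resulting states are good. This determines a coloring of $G$.

Suppose $v_1\ldots v_{2h}$ is repetitively colored, directed as in \eqref{eq:dir}. With the selected attempts it forms a tail $\tau$ with $j=1$. Let $t$ be the extra leaf below the node containing $v_1$. Then $V_t=\emptyset$, $v_1\in S_t$, and
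\[
w_t(\tau)\geqslant\Bigl(\frac{\ell}{16k\Delta J^{2m}\Lambda^2}\Bigr)^h>1=d(t)-d(v_1).
\]
This contradicts the lightness of the state at $t$.
\end{proof}

\section{A related problem for trees}\label{sec:trees}

A path in a rooted tree is \emph{vertical} if it runs from a vertex down to a descendant. As in \cite{KM}, we treat separately the repetitions that are mostly vertical and those with two long legs. The first kind is handled by the erasing argument. The device of following a child at which the coloring cannot be extended is also from \cite{KM}.

\begin{lemma}\label{lem:vert}
Let $T$ be a rooted tree with lists. For each vertex $v$ and each list coloring $\alpha$ of its proper ancestors, let a set $A(v,\alpha)\subseteq L(v)$ of nine colors be given. Then $T$ has a coloring in which every vertex takes a color from its prescribed set, and no vertical path reads $XYX$ with $|X|\geqslant\max(1,|Y|)$.
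\end{lemma}

\begin{proof}
Call $(v,\alpha)$ \emph{stuck} if $\alpha$ meets the requirements but cannot be extended to the subtree of $v$ so as to meet them. Suppose the root, with the empty word, is stuck.

From a stuck pair $(v,\alpha)$, use a number in $\{1,\dots,9\}$ to pick $c\in A(v,\alpha)$. If the word $\alpha c$ has a forbidden suffix $XYX$, select one by a fixed rule, erase the last $X$, and return to the earlier pair with the resulting word. Otherwise $(u,\alpha c)$ is stuck for some child $u$, and we move to the first such child. The process never ends, and the current word always determines the current vertex.

For each of $M$ steps record $(|X|,|Y|)$, or $(0,0)$ if nothing is erased. Record also the final word. This log determines all $M$ numbers: going backward, each erased block is recovered from its surviving copy.

The values $|X|$ sum to at most $M$, so they can be chosen in at most $\binom{2M}{M}\leqslant4^M$ ways. The values $|Y|$ can then be chosen in at most $\prod(|X|+1)\leqslant2^M$ ways. The number of final words is bounded independently of $M$. Thus $9^M=O(8^M)$, a contradiction.
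\end{proof}

In a repetition with two long legs, one leg contains a long word and the other contains its reverse. To prevent this we use the hat guessing strategy for complete bipartite graphs due to Alon, Ben-Eliezer, Shangguan and Tamo \cite{ABST}. We include a proof of the form we need.

\begin{lemma}\label{lem:hat}
Let $q\geqslant2$ and $n=q^4$. There are sets $F_i(x)\subseteq[q]$ of size at most $2$, for $i\in[n]$ and $x\in[q]^n$, such that for all $x,y\in[q]^n$ some $i$ satisfies $y_i\in F_i(x)$ or $x_i\in F_i(y)$.
\end{lemma}

\begin{proof}
Put $m=q^2$ and choose $f:[q]^m\to[q]^n$ uniformly at random. Let $B(y)$ be the set of $z\in[q]^m$ such that $f(z)$ differs from $y$ in every coordinate. The probability that some $B(y)$ has at least $m$ elements is at most
\[
q^nq^{m^2}(1-1/q)^{nm}\leqslant e^{n(2\log q-q)}<1 .
\]
Fix $f$ with $|B(y)|<m$ for all $y$, and order each $B(y)$. Let $F_i(x)$ contain $f(x_1,\dots,x_m)_i$ and, if it exists, the $i$th coordinate of the $i$th element of $B(x)$. If $y_i\notin F_i(x)$ for all $i$, then $(x_1,\dots,x_m)$ is the $i$th element of $B(y)$ for some $i$, and so $x_i\in F_i(y)$.
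\end{proof}

\begin{theorem}\label{thm:trees}
For all sufficiently large $\Delta$, the largest Thue choice number of a tree of maximum degree at most $\Delta$ lies between
\[
\frac14\cdot\frac{\log\Delta}{\log\log\Delta}\qquad\text{and}\qquad5000\cdot\frac{\log\Delta}{\log\log\Delta}.
\]
\end{theorem}

\begin{proof}
We begin with the upper bound. Root the tree and fix lists of size $\ell=\lfloor5000\log\Delta/\log\log\Delta\rfloor$. Let $q$ be the largest power of $2$ with $q^{13}\leqslant\ell$, and put $n=q^4$ and $Q=\ell\Delta$. For large $\Delta$ we have $q\geqslant1200$ and
\begin{equation}\label{eq:hash}
q\,2^\ell q^{-\ell/32}=\Delta^{-5000/416+o(1)}\leqslant Q^{-11}.
\end{equation}

\emph{Hash functions.} Fix a power of two $r\geqslant n$ and an integer $\kappa$ with $4r\leqslant\kappa<8r$. Let $g$ map the words of at most $\kappa+n$ colors to $[q]$.

A \emph{position} is a pair $(v,U)$, where $U$ is a list coloring of the $|U|$ nearest proper ancestors of $v$, read downward, and the \emph{offset} $e=|U|-\kappa$ lies in $[-r,n-1]$. An offset is \emph{active} if it is nonnegative or is one of $-1,-2,-4,\ldots,-r$.

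We make two definitions by downward induction on $e$. A color $c\in L(v)$ is \emph{dangerous} if $e<n-1$ and $(u,Uc)$ is spoiled for some child $u$ of $v$. The position $(v,U)$ is \emph{spoiled} if at least one of the following holds:
\begin{itemize}
\item $e$ is not active and some color is dangerous;
\item at least $32$ colors are dangerous;
\item $e\geqslant0$ and $g(Uc)$ has the same value for more than $\ell/32$ colors $c\in L(v)$.
\end{itemize}

\begin{claim}\label{cl:hash}
For every vertex $z$ there is a function $g=g_{z,r,\kappa}$ such that no position $(v,U)$ of offset $-r$, with $v$ in the subtree of $z$ and fewer than $3r^4$ levels below $z$, is spoiled.
\end{claim}

\begin{proof}
Choose $g$ uniformly at random. Let $p_e$ be the largest probability that a position of offset $e$ is spoiled, with $p_e=0$ if there is no such position. Whether $c$ is dangerous depends only on the values of $g$ at words beginning with $Uc$. So these events are independent for different $c$, and each has probability at most $\Delta p_{e+1}$. The three conditions above therefore have probabilities at most $Qp_{e+1}$, $(Qp_{e+1})^{32}$ and, by \eqref{eq:hash}, $Q^{-11}$.

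Downward induction gives $p_e\leqslant Q^{-10}$ for $e\geqslant-1$. For $2^{i+1}\leqslant r$ we also have
\[
p_{-2^{i+1}}\leqslant\bigl(Q^{2^i}p_{-2^i}\bigr)^{32}.
\]
Since $32(10\cdot16^i-2^i)\geqslant10\cdot16^{i+1}$, it follows that $p_{-2^i}\leqslant Q^{-10\cdot16^i}$. In particular $p_{-r}\leqslant Q^{-10r^4}$. There are at most $\Delta^{3r^4}\ell^{7r}<Q^{10r^4}$ positions to consider, so a suitable $g$ exists.
\end{proof}

For a word $Z=c_1\ldots c_{\kappa+2n}$ define $y(Z)\in[q]^n$ by $y_i(Z)=g(c_{n+1}\ldots c_{n+\kappa+i})$. Put $x(Z)=y(\overline Z)$, where $\overline Z$ is the reverse of $Z$. Note that $x(Z)$ depends only on the first $n+\kappa$ letters of $Z$. Say that $Z$ \emph{passes} if $y_i(Z)\notin F_i(x(Z))$ for all $i$. By Lemma \ref{lem:hat}, $Z$ and $\overline Z$ cannot both pass with the same $g$ and $\kappa$.

\emph{The coloring.} An \emph{anchor} is an integer $a=4ru+2r$, where $r\geqslant n$ is a power of two and $u\geqslant0$ is an integer. It determines $r$ and $u$. It carries at most four \emph{tests} $(a,\kappa,D)$, given by
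\begin{align*}
\kappa&\in\{4r+(u\bmod4r),\ 4r+(\lfloor u/(4r)\rfloor\bmod4r)\},\\
D&\in\{\max(0,\,r^4(\lfloor a/r^4\rfloor-j)):j=1,2\}.
\end{align*}
The \emph{window} of a test is the interval of depths $[a-\kappa-n,\,a+n-1]$. We discard tests whose windows contain negative numbers. Observe that $D\leqslant a-r<D+3r^4$.

Let $v$ have depth $a+e$ with $-r\leqslant e<n$, and suppose its proper ancestors are colored. Let $U$ be their colors from depth $a-\kappa$ onward. The test uses $g=g_{z,r,\kappa}$, where $z$ is the ancestor of $v$ at depth $D$. If $(v,U)$ is spoiled, it bans nothing at $v$. Otherwise it bans the dangerous colors and, when $e\geqslant0$, the colors $c$ with $g(Uc)\in F_{e+1}(x)$. Here $x$ is computed from the first $n+\kappa$ colors in the window.

A test bans colors only at active offsets. A depth $d$ has a nonnegative active offset for at most one anchor, because anchors are multiples of $2n$. It has a negative active offset $-2^i$ for at most one anchor, because $2^i$ must be the largest power of two dividing $d$. We also ban at $v$ the colors of its $\lfloor\ell/4\rfloor$ nearest proper ancestors. The number of banned colors is then at most
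\[
8\cdot31+4\cdot2\cdot\ell/32+\ell/4\leqslant\ell-9 .
\]

Apply Lemma \ref{lem:vert} with sets of unbanned colors. In the resulting coloring each test starts from an unspoiled position, by Claim \ref{cl:hash}. It never reaches a spoiled one, since dangerous colors are avoided. Hence the word on every vertical path spanning the window of a test passes that test.

\emph{No repetition occurs.} Suppose $v_1\ldots v_{2h}$ is repetitively colored. Let $v_t$ be its vertex nearest to the root, at depth $d$. Reversing the path if necessary, assume $t\leqslant h$. As $v_t$ and its descendant $v_{t+h}$ have the same color, $h>\ell/4\geqslant300n^3$.

The vertical path $v_t\ldots v_{2h}$ reads $XYX$ with $|X|=h-t+1$ and $|Y|=t-1$. So $|Y|>|X|$, that is, $t-1>h/2$. For $0\leqslant j\leqslant h/2$, the vertex $v_{t-j}$ at depth $d+j$ therefore exists, and it has the same color as $v_{h+t-j}$ at depth $d+h-j$.

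Let $r$ be the largest power of two with $300r^3\leqslant h$. Then $r\geqslant n$ and $h<2400r^3\leqslant r^4$. Choose $\kappa\in[4r,8r)$ so that $4r$ divides $2d+h+\kappa+1$. Consider the anchors $a=4ru+2r$ with
\[
[a-\kappa-n,\,a+n-1]\subseteq[d,\,d+h/2].
\]
They correspond to at least $(h/2-10r)/(4r)-1\geqslant32r^2$ consecutive values of $u$. For each of them, $a'=2d+h+\kappa+1-a$ is an anchor $4ru'+2r$, and $u+u'$ is constant. Among these values of $u'$ there are $4r$ consecutive ones with $\lfloor u'/(4r)\rfloor\equiv\kappa\pmod{4r}$. One of them also has $u\equiv\kappa\pmod{4r}$. Fix this pair $a,a'$. Both anchors carry tests with our value of $\kappa$.

Since $d\leqslant a\leqslant a'\leqslant d+h\leqslant d+r^4$, the value $D=\max(0,r^4(\lfloor a/r^4\rfloor-1))$ is available for both anchors, and $D\leqslant d$. So the test $(a,\kappa,D)$ on the leg $v_t\ldots v_1$ and the test $(a',\kappa,D)$ on the leg $v_t\ldots v_{2h}$ use the same ancestor $z$, and hence the same $g$. The map $\delta\mapsto2d+h-\delta$ exchanges their windows, so the two words are reverses of each other. Both pass, a contradiction.

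\emph{The lower bound.} This is essentially the construction of \cite{FOOZ}, and we include it for completeness. Now let $\ell=\lfloor\frac14\log\Delta/\log\log\Delta\rfloor$ and $m=\ell+2$. Take a tree of height $m+1$ in which each vertex of depth at most $m$ has one child for every $\ell$-subset of $[m^3]$, with that subset as its list. The root gets any list. The maximum degree is at most $m^{3\ell}+1\leqslant\Delta$.

In any list coloring, fewer than $\ell$ colors are missing among the children of an inner vertex. Keep one child of each color present. Call a word \emph{readable} if it appears in the remaining tree on a vertical path starting at a child of the root.

Choose $c_1\ldots c_m$ uniformly at random. With probability at least $1-(m^2+(\ell+1)\ell m)/m^3>0$, its letters are distinct, it is readable, and so are the $\ell$ words $c_1\ldots c_ic_mc_{m-1}\ldots c_{i+1}$ with $1\leqslant i\leqslant\ell$. For some $i\leqslant\ell$ the word $c_1\ldots c_mc_i$ is then readable too. Its path and the path of the $i$th rearranged word separate after $c_i$, because $c_{i+1}\neq c_m$. Their union contains a path reading $c_{i+1}\ldots c_mc_i\,c_{i+1}\ldots c_mc_i$. Thus $\pich>\ell$.
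\end{proof}

\section{An open problem}

Theorem \ref{thm:trees} is tight up to a constant factor, but we do not know whether the exponents in Corollary \ref{cor} and Theorem \ref{thm:tw} are optimal. The proof for trees relies on the two legs of a path changing depth at exactly the same speed. This already fails for treewidth two, where a path can take detours. Nevertheless, we know of no polynomial lower bound for bounded treewidth or for planar graphs.

On the side of upper bounds, every graph satisfies $\lambda\leqslant\Delta$, so it is natural to ask whether the remaining factor $\Delta$ in Theorem \ref{thm:spectral} can also be replaced by $\lambda$.

\begin{problem}
Is $\pich(G)=O(\lambda^2)$ for every graph $G$ with at least one edge?
\end{problem}

A positive answer would give a bound linear in $\Delta$ for every class of bounded degeneracy.

\begin{thebibliography}{99}

\bibitem{ABST} N. Alon, O. Ben-Eliezer, C. Shangguan, I. Tamo, The hat guessing number of graphs, J. Combin. Theory Ser. B 144 (2020), 119--149.

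\bibitem{AGHR} N. Alon, J. Grytczuk, M. Ha\l uszczak, O. Riordan, Nonrepetitive colorings of graphs, Random Structures Algorithms 21 (2002), 336--346.

\bibitem{CF} P. Cartier, D. Foata, Probl\`emes combinatoires de commutation et r\'earrangements, Lecture Notes in Math. 85, Springer, 1969.

\bibitem{DEJWW} V. Dujmovi\'c, L. Esperet, G. Joret, B. Walczak, D. R. Wood, Planar graphs have bounded nonrepetitive chromatic number, Adv. Comb. (2020), Paper 5.

\bibitem{DJKW} V. Dujmovi\'c, G. Joret, J. Kozik, D. R. Wood, Nonrepetitive colouring via entropy compression, Combinatorica 36 (2016), 661--686.

\bibitem{FOOZ} F. Fiorenzi, P. Ochem, P. Ossona de Mendez, X. Zhu, Thue choosability of trees, Discrete Appl. Math. 159 (2011), 2045--2049.

\bibitem{GJKM} A. G\c{a}gol, G. Joret, J. Kozik, P. Micek, Pathwidth and nonrepetitive list coloring, Electron. J. Combin. 23(4) (2016), P4.40.

\bibitem{GKM} J. Grytczuk, J. Kozik, P. Micek, New approach to nonrepetitive sequences, Random Structures Algorithms 42 (2013), 214--225.

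\bibitem{GKW} J. Grytczuk, J. Kozik, M. Witkowski, Nonrepetitive sequences on arithmetic progressions, Electron. J. Combin. 18 (2011), P209.

\bibitem{HSV} N. J. A. Harvey, P. Srivastava, J. Vondr\'ak, Computing the independence polynomial: from the tree threshold down to the roots, Proc. SODA 2018; arXiv:1608.02282.

\bibitem{Hayes} T. P. Hayes, A simple condition implying rapid mixing of single-site dynamics on spin systems, Proc. FOCS 2006, 39--46.

\bibitem{KS} K. Kolipaka, M. Szegedy, Moser and Tardos meet Lov\'asz, Proc. STOC 2011, 235--244.

\bibitem{KM} J. Kozik, P. Micek, Nonrepetitive choice number of trees, SIAM J. Discrete Math. 27 (2013), 436--446.

\bibitem{KP} A. K\"undgen, M. J. Pelsmajer, Nonrepetitive colorings of graphs of bounded tree-width, Discrete Math. 308 (2008), 4473--4478.

\bibitem{MT} R. A. Moser, G. Tardos, A constructive proof of the general Lov\'asz local lemma, J. ACM 57 (2010), Art. 11.

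\bibitem{Rosenfeld} M. Rosenfeld, Another approach to non-repetitive colorings of graphs of bounded degree, Electron. J. Combin. 27(3) (2020), P3.43.

\bibitem{Thue} A. Thue, \"Uber unendliche Zeichenreihen, Norske Vid. Selsk. Skr., I Mat. Nat. Kl., Christiania 7 (1906), 1--22.

\bibitem{Wood} D. R. Wood, Nonrepetitive graph colouring, Electron. J. Combin. (2021), Dynamic Survey DS24; arXiv:2009.02001.

\end{thebibliography}
\end{document}
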